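# The optimal constant in local decay for the Schrödinger equation, with an application to alpha decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best constant in the $t^{-3/2}$ local decay estimate, up to an absolute factor, for every compactly supported self-adjoint perturbation of $-\Delta$ on $\mathbb R^3$. It is expressed through the dwell time alone. For zero angular momentum, the case treated in Vona's thesis, the upper and lower bounds have small numerical constants. As an application we decide when the energy–time uncertainty relation holds in Vona's model of alpha decay, in the limit of long lifetimes. There is an explicit threshold, beyond which the relation fails.

## 1. Introduction

### Previous results

We use units with $\hbar=1$ and $m=1/2$. Let $H=-\Delta+V$ on $\mathbb R^3$, with $V$ bounded and compactly supported, and let $P$ be the indicator of the ball of radius $R$. If zero is neither an eigenvalue nor a resonance, then
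$$\|Pe^{-iHt}P_{ac}P\|\le Ct^{-3/2}.$$
This is due to Rauch [Ra] and Jensen–Kato [JK]. It has since been extended to much larger classes of operators (see [BB], [Sc]), with unspecified constants.

The main scattering estimate of Vona's thesis [V, Theorems 6.3 and 6.4], joint with Grummt, makes the constant explicit. It applies to zero angular momentum and to radial potentials with an asymptotic expansion at the edge of their support. Its constants involve sums over the bound states, virtual states and resonances, and two derivatives of the generalized Fourier transform of the initial state.

Other quantitative results include dispersive estimates for small potentials [RS] and effective limiting absorption principles [RT]. Vodev's resolvent identity [Vo] turns cutoff resolvent bounds into resonance-free regions; see [LS] for a recent use. These results give upper bounds. I know of none that determines the size of the best constant.

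The thesis applies its estimate to a Gamow state with resonance $\alpha-i\beta$ and a Gaussian cutoff of width $\sigma$. Theorem 5.1 of [V] proves the uncertainty relation whenever the error bounds there are small enough to decide it. Under an unproved hypothesis, it shows that this happens for $\sigma=\beta\to0$. The case of large $\sigma$ is left open.

### New results

We work in two settings.

* **(3D)** $H$ is any self-adjoint operator on $L^2(\mathbb R^3)$ that extends $-\Delta$ on $C_c^\infty(\{|x|>R/2\})$. This allows non-radial and singular potentials, magnetic fields and metrics.
* **(S)** $H=-d^2/dr^2+V$ on $L^2(0,\infty)$ with the Dirichlet condition. Here $V\in L^1$ is real and supported in $[0,R_V]$, with $R_V\le R$.

In both settings $P$ is the indicator of the region of radius $R$, and $\mathcal R(z)=(H-z)^{-1}$. Put
$$U(t)=Pe^{-iHt}\mathbf 1_{(0,\infty)}(H)P,\qquad C_*=\sup_{t>0}t^{3/2}\|U(t)\|.$$
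In (S), and for bounded potentials in (3D), $\mathbf 1_{(0,\infty)}(H)=P_{ac}$.

The *dwell time* at energy $E>0$ is
$$\tau(E)=\limsup_{\epsilon\downarrow0}\,2\epsilon\|\mathcal R(E+i\epsilon)P\|^2 .$$
It equals $2\pi\|P\delta(H-E)P\|$ wherever this density is norm continuous. Its interpretation as the longest mean time spent in the ball at energy $E$ is classical [Ka], [La]. Set
$$\tau_*=\sup_{E>0}\tau(E),\qquad \Lambda=\sup_{E>0}\tau(E)/\sqrt E .$$

**Theorem 1 (the optimal constant).** *In (3D) there is an absolute constant $C$, independent of $H$ and $R$, such that*
$$\tfrac1{27}\,(\tau_*^{3/2}+\Lambda)\le C_*\le C\,(\tau_*^{3/2}+\Lambda).$$
*For $s>3$ the upper bound remains true, with $C=C_s$, if both factors $P$ in $U(t)$ are replaced by $(1+|x|/R)^{-s}$. In (S),*
$$\tfrac1{27}\,(\tau_*^{3/2}+\Lambda)\le C_*\le 7\tau_*^{3/2}+3\Lambda .$$

There are no spectral assumptions, and the inequalities hold in $[0,\infty]$.

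The upper bounds follow from a finer estimate, which also covers zero resonances. Call $T\in(0,\infty)$ *admissible* if
$$\tau(E)+2/E\le\max(T,4/E)\qquad\text{for all }E>0 .$$
If $\tau_*<\infty$, then $2\tau_*$ is admissible. Any number larger than an admissible one is admissible.

**Theorem 2 (exponential decay plus a threshold tail).** *Let $T$ be admissible and $t>0$.*

*(a) In (3D), if $T\ge R^2$, then with absolute constants $C,c>0$,*
$$\|U(t)\|\le C\Big(e^{-ct/T}+\int_0^{1/T}\big(\tau(E)+R^3\sqrt E\big)e^{-cEt}\,dE\Big).$$

*(b) In (S), for every $0<\theta<1$,*
$$\|U(t)\|\le\frac1{1-\theta}\Big(3e^{-2\theta t/T}+\frac15\int_0^{4/T}\tau(E)e^{-\theta Et/2}\,dE\Big).$$

The constants in (a) are not evaluated here. The classes of data also differ from those in [V]: we treat all $L^2$ data in the ball, or weighted data, whereas [V] imposes regularity on the generalized Fourier transform.

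Section 5 bounds $T$ and $\tau$ in terms of the potential and of the $S$-matrix. For example, every $V\ge0$ in (S) satisfies
$$\|U(t)\|\le 68\,R^3\exp\!\big(3\sqrt{R_V\|V\|_1}\big)\,t^{-3/2},\tag{1}$$
and the coefficient $3$ in the exponent is optimal.

We now describe the model of [V, Chapter 5]. In (S), let $R>R_V$ and suppose there are no bound states. Let $k_0=\alpha-i\beta$ be a resonance, with $\alpha,\beta>0$, and put $\gamma=4\alpha\beta$. The Gamow function $f$ solves $-f''+Vf=k_0^2f$ with $f(0)=0$, and is a multiple of $e^{ik_0r}$ for $r\ge R_V$. Normalize it by $\|Pf\|=1$ and set
$$\psi_\sigma(r)=f(r)e^{-(r-R)_+^2/2\sigma^2},\qquad \Pi(t)=\|Pe^{-iHt}\psi_\sigma\|^2 .$$
As in [V], the arrival time is described by the normalized flux $-\Pi'$, so that
$$\operatorname{Var}t=2\int_0^\infty t\,\Pi\,dt-\Big(\int_0^\infty\Pi\,dt\Big)^2.$$
Let $\operatorname{Var}E$ be the energy variance of $\psi_\sigma/\|\psi_\sigma\|$. Define
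$$J(b)=2\int_0^\infty e^{2by-y^2}dy,\qquad \Phi(b)=\frac1{8b\,(b+1/J(b))}.$$
The function $\Phi$ decreases strictly from $\infty$ to $0$. Let $b_*\approx0.594$ solve $\Phi(b_*)=1/4$.

**Theorem 3 (alpha decay).** *Fix $R_V<R$, $\Lambda_0$ and $0<\alpha_1\le\alpha_2$. Suppose that $\alpha\in[\alpha_1,\alpha_2]$, that $T\ge1/\beta$ is admissible, and that $\tau(E)\le\Lambda_0\sqrt E$ for $E\le4/T$. Then for small $\beta$, all $\sigma>0$ and all $t>0$,*
$$\|Pe^{-iHt}\psi_\sigma-e^{-ik_0^2t}Pf\|\le C\sqrt\beta\,\big(e^{-t/T}+(T+t)^{-3/2}\big).\tag{2}$$
*The constant and the required smallness of $\beta$ depend only on the fixed parameters.*

*Along any such family with $\beta\to0$ and $\beta^3T^2\to0$, we have $\gamma^2\operatorname{Var}t\to1$ uniformly in $\sigma$. For every $\delta>0$, eventually*
$$\operatorname{Var}E\operatorname{Var}t>\tfrac14\ \text{ if }\beta\sigma\le b_*-\delta,\qquad \operatorname{Var}E\operatorname{Var}t<\tfrac14\ \text{ if }\beta\sigma\ge b_*+\delta .$$
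*The product tends to $\infty$ if $\beta\sigma\to0$, and to $0$ if $\beta\sigma\to\infty$. The barriers $V=\lambda^2\mathbf 1_{[1,L]}$, with $2\le L<R$ and $\lambda\to\infty$, form such a family.*

So the conclusion holds unconditionally for explicit potentials. For comparison, [V] uses Skibsted's error bound [Sk], which is global in space but of order $\beta^{1/4}(1+\gamma t)^{1/4}$. The violation does not contradict the uncertainty relation of [KRSW], which concerns absorbing detectors that do not overlap the initial state.

**A fact used throughout.** If $T$ is admissible, then for $\psi\in\operatorname{Ran}P$ the spectral measure of $\psi$ is absolutely continuous on $(0,\infty)$, with density at most $\tau(E)\|\psi\|^2/2\pi$. This follows from the theorems of Fatou and de la Vallée Poussin on Poisson integrals.

## 2. Proof of Theorem 2(a)

We continue the resolvent by a parametrix in the spirit of [Vo], and integrate in energy as in the proof of the Gearhart–Prüss theorem. Two choices make the result uniform in $H$. The expansion is centred at a point above the real axis, and the Neumann series is summed in a norm adapted to $H$.

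By scaling, assume $R=1$. Let $P_\lambda$ be the indicator of $B_\lambda=\{|x|<\lambda\}$, and let $\tau_\lambda$ be the corresponding dwell time.

If $u\in D(H)$, then $Hu=-\Delta u$ on $|x|>1/2$, and $u\in H^2_{\rm loc}$ there. Conversely, every $H^2$ function vanishing near $\overline B_{1/2}$ belongs to $D(H)$, and $H$ acts on it as $-\Delta$.

Let $R_0(k)$ have kernel $e^{ik|x-y|}/4\pi|x-y|$. For $\zeta\in C_c^\infty$, the operator $\zeta R_0(k)\zeta$ is entire in $k$, and
$$\|\zeta R_0(k)\zeta\|_{H^{-i}\to H^j}\le C_\zeta(1+|k|)^{i+j-1}\qquad(i,j\in\{0,1\},\ \operatorname{Im}k\ge-2).\tag{3}$$
This follows from [DZ, Theorem 3.1], since $R_0(k)$ commutes with derivatives.

**Lemma 4.** *For $\lambda\ge1$ and $w=E+i\epsilon$ with $E,\epsilon>0$,*
$$\|\mathcal R(w)P_\lambda\|\le C\lambda\big(\|\mathcal R(w)P\|+\epsilon^{-1/2}\big),\qquad \tau_\lambda(E)\le C\lambda^2\tau(E)+C\min(\lambda^2,\lambda^3\sqrt E).$$

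*Proof.* Fix a smooth $\chi_0$ with values in $[0,1]$, vanishing near $\overline B_{1/2}$ and equal to $1$ for $|x|\ge3/4$. For $u=\mathcal R(w)\psi$ and $\kappa=\sqrt w$,
$$\chi_0u=R_0(\kappa)\big(\chi_0\psi-2\operatorname{div}(u\nabla\chi_0)+u\Delta\chi_0\big).$$
By (3) and scaling, $\|P_\lambda R_0(\kappa)\nabla P_\lambda\|\le C\lambda$. The Hilbert–Schmidt norm gives $\|P_\lambda R_0(\kappa)P\|\le C\lambda^{1/2}$. Hence
$$\|P_\lambda\mathcal R(w)\|\le C\lambda\|P\mathcal R(w)\|+\|P_\lambda R_0(\kappa)\|.$$
Resolvents are normal, so the order of the factors does not affect these norms. Finally,
$$\epsilon\|P_\lambda R_0(\kappa)\|^2=\|\operatorname{Im}P_\lambda R_0(\kappa)P_\lambda\|\le C\lambda^2 .$$
As $\epsilon\downarrow0$, this imaginary part converges in norm to an operator whose kernel is bounded by $\sqrt E/4\pi$. The norm of the limit is at most $C\lambda^3\sqrt E$. ∎

### Step 1. An adapted norm

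Let $\eta\in(0,1/10)$ be an absolute constant, to be fixed in Step 3. Until then, constants do not depend on $\eta$. For $E>0$ put
$$\epsilon=\epsilon(E)=\eta^2\min(E,\eta/T),\quad w=E+i\epsilon,\quad\kappa=\sqrt w,\quad D_E=\{|z-E|<2\epsilon\},$$
and abbreviate $\mathcal R=\mathcal R(w)$. For $z\in D_E$, the principal root $k=\sqrt z$ satisfies
$$|k|\asymp\sqrt E,\qquad|\operatorname{Im}k|\le1,\qquad|k-\kappa|\le C\epsilon/\sqrt E .$$
Splitting the spectral integral at $E/2$ gives
$$\epsilon^2\|\mathcal RP\|^2\le4\epsilon^2/E^2+\tfrac\epsilon2\max(T,8/E)\le C\eta^2 .$$

Fix a smooth $\chi$ with values in $[0,1]$, vanishing on $B_1$ and equal to $1$ for $|x|\ge3/2$. On $L^2(B_2)$ define
$$N(\psi)=\|\mathcal R\psi\|_{L^2(\mathbb R^3)}+\|\chi\psi\| .$$
By Lemma 4,
$$\epsilon N(\psi)\le C\eta\|\psi\|.\tag{4}$$
Let $K=[-\Delta,\chi]$ and $Q\psi=(-\Delta-w)\chi\mathcal R\psi=\chi\psi+K\mathcal R\psi$. Then $Q$ is bounded on $L^2(B_2)$, and
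$$\chi\mathcal R\psi=R_0(\kappa)Q\psi,\qquad\|Q\psi\|_{H^{-1}}\le CN(\psi).\tag{5}$$

### Step 2. The parametrix

For $z\in D_E$ set
$$W(z)=R_0(k)-R_0(\kappa),\qquad L(z)=(z-w)(1-\chi^2)\mathcal R-KW(z)Q .$$
The family $L(z)$ is holomorphic, with values in the bounded operators on $L^2(B_2)$. By (5), $(-\Delta-z)WQ=(z-w)\chi\mathcal R$. Therefore, for $\operatorname{Im}z>0$,
$$(H-z)(\mathcal R+\chi WQ)=1-L\qquad\text{on }L^2(B_2).\tag{6}$$

By (3) and Cauchy's estimate, the localized operator $\partial_kR_0(k):H^{-1}\to H^1$ is $O(1+|k|)$. For $|k|\le2$ it differs by $O(|k|)$ from the operator with constant kernel $i/4\pi$. Define
$$h=\Delta\chi,\qquad a(\psi)=\int Q\psi\,dx,\qquad\mu(z)=\begin{cases}i(k-\kappa)/4\pi,&E<\eta,\\0,&E\ge\eta.\end{cases}$$
Since $K1=-h$, in both cases we obtain
$$L\psi=L_0\psi+\mu\,a(\psi)\,h,\qquad\|L_0\psi\|\le C\eta^{-1/2}\epsilon N(\psi).\tag{7}$$

### Step 3. The rank-one term, and inversion

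Let $E<\eta$ and put $\nu=\epsilon^{1/2}E^{-1/4}+E$. For $u=\mathcal R\psi$, integration by parts gives two formulas:
$$a(\psi)=\int\chi\psi+\int hu=-\int_{|x|=3}\partial_ru-w\int_{B_3}\chi u .\tag{8}$$
For $r>2$ the spherical mean of $u$ is $Ae^{i\kappa r}/r$ for some $A$. Its $L^2$ norm is at most $\|u\|$, so $|A|\le C(\operatorname{Im}\kappa)^{1/2}\|u\|$. The second formula in (8) then gives
$$|a(\psi)|\le C\nu\|\mathcal R\psi\|.\tag{9}$$
The first formula gives
$$\epsilon\|\mathcal Rh\|^2=\operatorname{Im}\langle h,\mathcal Rh\rangle=\operatorname{Im}a(h)\le C\nu\|\mathcal Rh\| .$$
Since $\nu\ge\epsilon$, it follows that $N(h)\le C\nu/\epsilon$. Also $|\mu|\le C\epsilon/\sqrt E$, $\nu\le2\eta$ and $\nu^2/\sqrt E\le4\eta$. Hence
$$|\mu|(\nu+\sqrt E)N(h)\le C\eta,\qquad|\mu|\nu^2\le C\epsilon.\tag{10}$$

For every $E>0$, the estimates (4), (7), (9) and (10) now yield
$$N(L\psi)\le C\eta^{1/2}N(\psi)\le\tfrac12N(\psi)$$
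if $\eta$ is small. Moreover $\|L\psi\|\le C_EN(\psi)$, with a constant that may depend on $E$. Thus $\sum L^n$ converges in operator norm, uniformly on $D_E$, and
$$\Psi=(1-L)^{-1}\psi\quad\text{satisfies}\quad N(\Psi)\le2N(\psi).\tag{11}$$

For use in Step 5, define
$$\mathbf a(\psi)=\Big(\int Q\psi,\ \sqrt E\int x\,Q\psi\Big)\in\mathbb C^4 .$$
By (4), (7) and (11), $\|L_0(1-L)^{-1}\|\le C\eta^{1/2}$. By (5), (9) and (10), $|\mu||\mathbf a(h)|\le C\eta$. We fix $\eta$ so small that also
$$\|L_0(1-L)^{-1}\|\le\tfrac14,\qquad|\mu||\mathbf a(h)|\le\tfrac14.\tag{12}$$

By (6), $G(z)=P_2(\mathcal R+\chi WQ)(1-L)^{-1}$ continues $P_2\mathcal R(z)P_2$ from the upper half of $D_E$ to all of $D_E$. These continuations agree on overlaps. Thus
$$\rho(z)=\frac{G(z)-G(\bar z)^*}{2\pi i}$$
is holomorphic on $\bigcup_ED_E$. By Stone's formula, $U(t)=\int_0^\infty e^{-iEt}P\rho(E)P\,dE$ weakly.

### Step 4. A bound that is integrable in energy

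Let $\phi,\psi\in\operatorname{Ran}P$ and $z\in D_E$. Since $\chi\phi=\chi\psi=0$, we have $N(\psi)=\|\mathcal R\psi\|$ and
$$\langle\phi,(G(z)-G(w))\psi\rangle=\langle\mathcal R^*\phi,L\Psi\rangle .$$
For $E<\eta$, the argument for (8) and (9), with $\bar w$ in place of $w$, gives $|\langle\mathcal R^*\phi,h\rangle|\le C\nu\|\mathcal R^*\phi\|$. By (7) and (9)–(11), the displayed quantity is therefore at most $C\epsilon\|\mathcal R\phi\|\|\mathcal R\psi\|$ in modulus, for every $E$. Since $\mathcal R-\mathcal R^*=2i\epsilon\mathcal R^*\mathcal R$, we conclude that
$$|\langle\phi,\rho(z)\psi\rangle|\le C\epsilon\,\|\mathcal R(E+i\epsilon)\phi\|\,\|\mathcal R(E+i\epsilon)\psi\|\qquad(z\in D_E).\tag{13}$$

### Step 5. A pointwise bound at low energy

Let $E<\eta/T$, so that $\epsilon=\eta^2E$. Define $\mathcal A(z):L^2(B_2)\to L^2(S^2)$ by
$$\mathcal A(z)\psi(\omega)=\int e^{-ik\omega\cdot x}\,Q\Psi(x)\,dx .$$

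Let $z\in D_E$ be real and let $y\downarrow0$. By (5) and (6), the functions $\mathcal R(z+iy)\psi$ and $R_0(\sqrt{z+iy})Q\Psi(z+iy)$ agree outside $B_2$, and both stay bounded in $L^2(B_2)$. So $y$ times their squared norms have the same limit:
$$\operatorname{Im}\langle\psi,G(z)\psi\rangle=\operatorname{Im}\langle Q\Psi,R_0(k)Q\Psi\rangle=\frac k{16\pi^2}\|\mathcal A(z)\psi\|^2 .$$
By polarization and analyticity,
$$\rho(z)=\frac k{16\pi^3}\,\mathcal A(\bar z)^*\mathcal A(z)\qquad(z\in D_E).\tag{14}$$

Let $X(z)=\mathbf a(1-L(z))^{-1}$. We have $e^{-ik\omega\cdot x}=1-ik\omega\cdot x+O(E)$ in $C^1(B_3)$. By (4), (5) and (11), $E\|Q\Psi\|_{H^{-1}}\le C\|\psi\|$. The functions $1,\omega_1,\omega_2,\omega_3$ are orthogonal on $S^2$, so
$$\|\mathcal A(z)\|+1\asymp\|X(z)\|+1 .$$
Applying $\mathbf a$ to $\Psi=\psi+L_0\Psi+\mu a(\Psi)h$ and using (12) gives
$$\|X(z)-\mathbf a\|\le\tfrac14(\|\mathbf a\|+\|X(z)\|).$$
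Thus $\|X(z)\|\asymp\|\mathbf a\|$ throughout $D_E$, and hence $\|\mathcal A(z)\|\le C(\|\mathcal A(E)\|+1)$. By (14) and Lemma 4,
$$\|\rho(z)\|\le C(\tau_2(E)+\sqrt E)\le C(\tau(E)+\sqrt E)\qquad(z\in D_E).\tag{15}$$

### Step 6. Deforming the contour

We may assume that the integral in Theorem 2(a) is finite. For unit vectors $\phi,\psi\in\operatorname{Ran}P$, move the integral for $\langle\phi,U(t)\psi\rangle$ to the curve $z=E-i\epsilon(E)$.

The vertical connecting segment contributes nothing as $E\to\infty$, by (13). By (15), the same holds along some sequence $E\to0$, because integrability of $\tau$ implies $\liminf_{E\to0}E\tau(E)=0$.

On the part $E\ge\eta/T$, the number $\epsilon=\eta^3/T$ is constant, and
$$\int_{\mathbb R}\epsilon\|\mathcal R(E+i\epsilon)\psi\|^2dE=\pi.\tag{16}$$
By (13) and Cauchy–Schwarz, this part contributes at most $Ce^{-\eta^3t/T}$. On the remaining part use (15). This proves Theorem 2(a), with $c=\eta^3$. ∎

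## 3. Proof of Theorem 2(b)

Let $\varphi_z$ solve $-\varphi''+V\varphi=z\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. For $z=k^2$ write
$$p=\varphi_z(R),\quad p'=\varphi_z'(R),\quad n=\|P\varphi_z\|^2,\quad\mathcal E(k)=p'-ikp,$$
$$d=\mathcal E(k)\mathcal E(-k)=p'^2+zp^2 .$$
The Jost function is $F(k)=e^{ikR}\mathcal E(k)$. For $\psi\in\operatorname{Ran}P$ put $\tilde\psi(z)=\int\varphi_z\psi$.

The standard eigenfunction expansion [Ne, Chapter 12] gives, for $\phi,\psi\in\operatorname{Ran}P$,
$$\langle\bar\phi,U(t)\psi\rangle=\int_0^\infty e^{-iEt}m(E)\,dE,\qquad m=\frac{k\tilde\phi\tilde\psi}{\pi d},\qquad\tau(E)=\frac{2\sqrt E\,n}{|F(\sqrt E)|^2}.$$
For $\operatorname{Im}k>0$, the Green function is $\varphi_z(r)e^{ik(r'-R)}/\mathcal E(k)$ when $r\le R\le r'$. Integrating $|\mathcal R(z)\psi|^2$ over $r'>R$ gives
$$\frac{|\tilde\psi(z)|^2}{|\mathcal E(k)|^2}\le2\operatorname{Im}k\,\|\mathcal R(z)\psi\|^2\qquad(\operatorname{Im}k>0).\tag{17}$$
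We also use the Wronskian identity
$$p_zp'_{z'}-p'_zp_{z'}=(z-z')\int_0^R\varphi_z\varphi_{z'} .\tag{18}$$

First we prove an a priori bound. With $g=\sqrt{R_V\|V\|_1}$,
$$\tau(E)\le2Re^{2g}/\sqrt E.\tag{19}$$
Put $\lambda^2=\|V\|_1/R_V$ and $Y=\varphi_E'^2+(E+\lambda^2)\varphi_E^2$. Then $|Y'|\le(|V|+\lambda^2)Y/\sqrt{E+\lambda^2}$, so $Y\le e^{2g}Y(R_V)$ on $[0,R_V]$. For $r\ge R_V$ we have $\varphi_E'^2+E\varphi_E^2=|F|^2$. Hence $E\varphi_E^2\le e^{2g}|F|^2$ everywhere, which proves (19).

In this section let $\epsilon(E)=\theta\min(2/T,E/2)$. The next estimate is a version of Julia's lemma.

**Lemma 5.** *Let $z=E+iy$ with $E>0$ and $|y|\le\epsilon(E)$, and let $k=\sqrt z$ be the principal root. Then $d\ne0$, and*
$$\frac n{|d|}\le\frac{\tau(E)}{2(1-\theta)\sqrt E},\qquad|\mathcal E(\pm k)|^2\le\frac{33}{16}\,\frac{|d|}{1-\theta}.$$

*Proof.* The case $y=0$ is immediate, and by conjugation we may assume $y>0$. Put
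$$s=\sqrt E,\quad A_\pm=p'\mp isp,\quad\Sigma=|A_+|+|A_-|,\quad\delta=|A_+|-|A_-|,$$
and let $h=y\tau(E)/2$ and $\ell=y/E$. Admissibility gives $h+\ell\le\theta$. Also $\ell\le1/2$.

Identity (18) with $z'=\bar z$ gives $\delta\Sigma=4syn>0$. With $z'=E$ it gives
$$A_-\mathcal E(s)-A_+\mathcal E(-s)=-2sy\int_0^R\varphi_z\varphi_E .$$
Since $|\mathcal E(\pm s)|=|F(s)|$, Cauchy–Schwarz yields $\delta^2\le2sy^2n\tau(E)=h\delta\Sigma$. Thus
$$\delta\le h\Sigma,\qquad n\le\tau(E)\Sigma^2/8s .$$
Now $d=A_+A_-+iyp^2$ and $|p|\le\Sigma/2s$. Therefore
$$|d|\ge\tfrac14\Sigma^2(1-h^2-\ell)\ge\tfrac14\Sigma^2(1+h)(1-\theta),$$
which proves the first inequality.

Since $|k-s|\le y/2s$, we have $|\mathcal E(\pm k)|\le\frac12\Sigma(1+h+\ell/2)$. The second inequality follows from
$$(1+h+\ell/2)^2/(1+h)\le1+h+\ell+\ell^2/4\le33/16 .\qquad∎$$

In the region of Lemma 5 we have $|k|\le1.06\sqrt E\le1.06\operatorname{Re}k$. For unit vectors $\phi,\psi$ it follows that
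$$|m(z)|\le\frac{1.06\,\tau(E)}{2\pi(1-\theta)}.\tag{20}$$
For $y\neq0$, apply (17) to whichever of $\pm k$ has positive imaginary part. Since $2|\operatorname{Im}k|=|y|/\operatorname{Re}k$, Lemma 5 gives
$$\frac{|k||\tilde\psi(z)|^2}{|d|}\le\frac3{1-\theta}\,|y|\,\|\mathcal R(z)\psi\|^2.\tag{21}$$

Move the integral to the curve $z=E-i\epsilon(E)$. The connecting segments at $0$ and $\infty$ contribute nothing, by (19) and (20). By (21), (16) and Cauchy–Schwarz, the part $E\ge4/T$ contributes at most $3e^{-2\theta t/T}/(1-\theta)$. On the part $E\le4/T$, use (20) and $|dz|\le1.12\,dE$. Since $1.06\cdot1.12/2\pi<1/5$, Theorem 2(b) follows. ∎

## 4. Proof of Theorem 1

**Lower bound.** Suppose $C_*<\infty$. Since $U(-t)=U(t)^*$, we have $\|U(t)\|\le\min(1,C_*|t|^{-3/2})$ for all real $t$. So the positive-energy spectral measure, compressed by $P$, has the norm-continuous density $(2\pi)^{-1}\int e^{iEt}U(t)\,dt$. This density vanishes for $E\le0$. Hence
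$$\tau(E)\le2\int_0^\infty\min(1,C_*t^{-3/2})\,dt=6C_*^{2/3},$$
$$\tau(E)=\Big\|\int(e^{iEt}-1)U(t)\,dt\Big\|\le2C_*\int_0^\infty\min(Et,2)\,t^{-3/2}dt=8\sqrt2\,C_*\sqrt E .$$
Finally, $6^{3/2}+8\sqrt2<27$.

**Upper bound in (S).** Take $T=2\tau_*$ and $\theta=3/5$ in Theorem 2(b). Then
$$t^{3/2}\|U(t)\|\le7.5\Big(\frac{5}{2e}\Big)^{3/2}\tau_*^{3/2}+\frac{\sqrt\pi}4\Big(\frac{10}3\Big)^{3/2}\Lambda\le6.7\,\tau_*^{3/2}+2.7\,\Lambda .$$

**Upper bound in (3D).** Scale to $R=1$ and assume $\tau_*<\infty$. Theorem 2(a) with $T=\max(2\tau_*,1)$ gives $C_*\le C(\tau_*^{3/2}+\Lambda+1)$. It remains to bound $\tau_*$ from below.

Fix a unit vector $\phi\in C_c^\infty(\{1/2<|x|<1\})$ and put $\psi=e^{iMx_1}\phi$. For a large absolute constant $M$ we have $\|(H-M^2)\psi\|\le M^2/2$. So the spectral measure of $\psi$ gives mass at least $3/4$ to $(0,2M^2)$. Its density there is at most $\tau_*/2\pi$, and hence $\tau_*\ge3\pi/4M^2$.

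**Weights.** The operator $H$ also satisfies (3D) with any radius $\lambda\ge1$. By Lemma 4, the optimal constant for that radius is at most $C\lambda^3(\tau_*^{3/2}+\Lambda)$. Decompose both weights over dyadic shells. The resulting sum $\sum_{i,j\ge0}2^{-s(i+j)}2^{3\max(i,j)}$ converges for $s>3$. ∎

## 5. Explicit bounds in setting (S)

### In terms of the potential

The admissibility inequality is automatic where $\tau(E)\le2/E$. Elsewhere it suffices that $2\tau(E)\le T$. So (19) shows that $T=4R^2e^{4g}$ is admissible for every $V$.

Let $V\ge0$ and $E\le R^{-2}$. Since $n\le\frac12R^2\int_0^R\varphi_E'^2$ and $p^2\le R\int_0^R\varphi_E'^2$,
$$pp'=\int_0^R\big(\varphi_E'^2+(V-E)\varphi_E^2\big)\ge\tfrac12\int_0^R\varphi_E'^2\ge\max\Big(\frac{p^2}{2R},\frac n{R^2}\Big).$$
Thus $n\le2R^3p'^2$, and
$$\tau(E)\le4R^3\sqrt E\qquad(V\ge0,\ E\le R^{-2}).\tag{22}$$
Together with (19), this gives $\tau_*\le4R^2e^{2g}$ and $\Lambda\le4R^3e^{2g}$. Theorem 1 now proves (1).

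### Barriers

Let $V=\lambda^2\mathbf 1_{[1,L]}$, so that $g=\lambda\sqrt{L(L-1)}$. Put $\mu=\sqrt{\lambda^2-k^2}$ and $c_\pm=k^{-1}\sin k\pm\mu^{-1}\cos k$. For large $\lambda$, the equation $F(k)=0$ on $|k-\pi|\le1$ reads
$$c_+=c_-\,\frac{\mu+ik}{\mu-ik}\,e^{-2\mu(L-1)} .$$
As $\lambda\to\infty$, $c_+\to k^{-1}\sin k$ uniformly on this disc. So $c_+$ has a single simple zero there. This zero is real by symmetry and tends to $\pi$.

By Rouché's theorem, $F$ has a zero within $O(e^{-2\lambda(L-1)})$ of it. Since $F$ has no zeros with $\operatorname{Re}k>0$ and $\operatorname{Im}k\ge0$, this zero is a resonance $k_0=\alpha-i\beta$ with
$$\alpha\to\pi,\qquad0<\beta\le Ce^{-2\lambda(L-1)}.\tag{23}$$

As $d(k_0^2)=0$, Lemma 5 with $T=2\tau_*$ forces $\tau_*\ge2/\gamma$ for large $\lambda$. Theorem 1 then gives $C_*\ge ce^{3\lambda(L-1)}$. Taking $L$ large shows that the coefficient $3$ in (1) cannot be lowered.

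### In terms of the $S$-matrix

Write $S(k)=F(-k)/F(k)=e^{2i\delta(k)}$, and put $\vartheta=kR+\delta$ and $D_K=R+\sup_{0\le k\le K}|\delta'|$. Differentiating $\tan\vartheta=kp/p'$ and using (18) gives Wigner's identity [Wi]:
$$k\,\tau(k^2)=\vartheta'-\frac{\sin2\vartheta}{2k}.$$
Since $\sin2\vartheta(0)=0$, we get $\tau(k^2)\le2D_k/k$. Hence, for every $K>0$,
$$T=4\max(D_K^2,\ D_\infty/K,\ K^{-2})\quad\text{is admissible.}$$
If $F(0)\ne0$, we may take $\vartheta$ odd. Taylor's formula then gives
$$\tau(k^2)\le k\Big(\tfrac23D_K^3+\tfrac13\sup_{[0,K]}|\delta'''|\Big)\qquad(k\le K).$$

So the $S$-matrix bounds of [V, Theorems 6.1 and 6.2] can be inserted into Theorem 2(b). The global bound on $S'$ enters only through the exponential rate. For the families postulated in [V, Hypothesis 5.1], with a common support bound $R_V<R$, those bounds give $T=O(\beta^{-1}\log^2\beta)$ and $\Lambda_0=O(1)$. Theorem 3 therefore covers them.

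### The uranium example

In [V, §6.3], $V=480\cdot\mathbf 1_{[1,3]}$ and $R=1.4\cdot10^{14}$. The bound obtained there for the non-escape probability contains the term $3.4\cdot10^{196}t^{-4}$. It is therefore trivial for $t\le10^{49}$.

For $E\ge1$, run the argument for (19) on $[1,3]$ with $\lambda^2=480$. It gives
$$\varphi_E'^2+E\varphi_E^2\le481\,e^{4\sqrt{480}}\,|F|^2$$
on $[1,3]$, and hence on $[0,3]$. Thus $\tau(E)\le4\cdot10^{41}$. For $E\le1$, the function $\varphi_E$ increases on $[0,3]$, so $\tau(E)\le2R/\sqrt E$. It follows that $T=10^{42}$ is admissible.

Theorem 2(b) with $\theta=3/5$, together with (22), gives
$$\|U(t)\|\le8e^{-t/10^{42}}+3\cdot10^{43}\,t^{-3/2}.$$
At $t=10^{44}$ the non-escape probability is thus below $10^{-44}$, for every initial state in $[0,R]$.

## 6. Proof of Theorem 3

Constants may depend on $R_V,R,\Lambda_0,\alpha_1,\alpha_2$, but not on $\sigma$. Let
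$$e(t)=Pe^{-iHt}\psi_\sigma-e^{-ik_0^2t}Pf .$$
Identity (18) with $z=k_0^2$ and $z'=\bar z$ gives $|f(R)|^2=2\beta$.

**The transform of the error.** Put $\zeta(x)=e^{-x^2/2\sigma^2}$ and $v=(H-k_0^2)\psi_\sigma$. Then $v$ is supported in $r\ge R$, and
$$\mathcal R(z)\psi_\sigma=\frac{\psi_\sigma-\mathcal R(z)v}{k_0^2-z}.$$
Two integrations by parts give
$$\int_R^\infty e^{ik(r-R)}v\,dr=f(R)\Big(i(k_0-k)+(k^2-k_0^2)\int_0^\infty e^{i(k+k_0)x}\zeta(x)\,dx\Big).$$
Let $\phi\in\operatorname{Ran}P$ be a unit vector. Using the Green function, we obtain for $\operatorname{Im}z>0$ and $k=\sqrt z$
$$M(z):=i\int_0^\infty e^{izt}\langle\bar\phi,e(t)\rangle\,dt=f(R)\,q(k+k_0)\,u(z),$$
where
$$u(z)=\frac{\tilde\phi(z)}{\mathcal E(k)},\qquad q(\xi)=\frac i\xi\int_0^\infty e^{i\xi x}\zeta'(x)\,dx .$$
Rotating the path of integration through the angle $\pi/8$ shows that, for every $\sigma$,
$$|q(\xi)|\le\sqrt2/|\xi|\qquad(-\pi/8\le\arg\xi\le7\pi/8).\tag{24}$$

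**Continuation.** Take $\theta=1/2$ in Lemma 5. Consider the strip $|\operatorname{Im}z|\le1/T$, slit along the segment from $0$ to $(4-i)/T$. Continue $k$ into it from the upper half-plane.

On this domain $\mathcal E(k)\ne0$. Where $\operatorname{Im}k>0$, this holds because there are no bound states. Elsewhere it follows from Lemma 5. Also $\mathcal E(0)\ne0$, because $\tau(E)=O(\sqrt E)$.

At each point of the domain, either $|k|\le\sqrt{5\beta}$ or $\arg k$ is within $1/8$ of $0$ or $\pi/2$. For small $\beta$, (24) therefore gives
$$|q(k+k_0)|\le C/(1+|k|).$$

**The horizontal lines.** On each line $\operatorname{Im}z=\pm1/T$ we claim that $\int|M|\,dE\le C\sqrt\beta$, where $E=\operatorname{Re}z$.

For $E\ge4/T$, Lemma 5 gives $|\mathcal E(k)|^2=|d|^2/|\mathcal E(-k)|^2\ge c|d|$. By (21) and (16), $\int|k||u|^2dE\le C$. Also $\int|q|^2|k|^{-1}dE\le C$, so Cauchy–Schwarz applies.

For $E<4/T$ we have $\operatorname{Im}k>0$, and $\|\mathcal R(z)\|\le5/|z|$ because $H\ge0$. By (17), $|u|\le C|z|^{-3/4}$. Hence $|qu|\le C|E|^{-3/4}(1+|E|^{1/2})^{-1}$, which is integrable. This proves the claim.

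Moreover, $M\to0$ uniformly as $E\to\pm\infty$ in the strip. On the left this follows from the last bound. On the right it follows from $|u|^2\le Cn/|d|$, Lemma 5 and (19).

**The slit.** Put $q_\pm=q(k_0\pm k)$. Up to sign, the jump of $M$ across the slit is
$$f(R)\,\tilde\phi(z)\,\frac{p'(q_+-q_-)+ikp\,(q_++q_-)}{d}.$$
By (24) and Cauchy's estimate, $|q_+-q_-|\le C|k|$. Since $\varphi_z$ solves the free equation on $[R_V,R]$ and $|z|\le1$, we have $|p|+|p'|\le C\sqrt n$. Also $|\tilde\phi|\le\sqrt n$. By Lemma 5, the modulus of the jump is at most
$$C\sqrt\beta\,|k|\,n/|d|\le C\sqrt\beta\,\tau(E)\le C\sqrt{\beta E}.$$

Apply Fourier inversion on the upper line, and move the contour to the lower line and the two sides of the slit. This gives
$$|\langle\bar\phi,e(t)\rangle|\le C\sqrt\beta\Big(e^{-t/T}+\int_0^{4/T}\sqrt E\,e^{-Et/4}dE\Big),$$
which proves (2).

**The variances.** By (2),
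$$|\Pi(t)-e^{-\gamma t}|\le C\sqrt\beta\,e^{-\gamma t/2}+C\beta\big(e^{-2t/T}+(T+t)^{-3}\big).$$
Integrate this against $1$ and against $t$. Since $\beta T\ge1$, we obtain for $\beta^3T^2\le1$
$$\gamma^2\operatorname{Var}t=1+O(\sqrt\beta+\beta^3T^2),\tag{25}$$
uniformly in $\sigma$.

The energy variance is computed exactly in [V, Lemma 5.5]. With $b=\beta\sigma$ and $J=J(b)$, that formula reads
$$\frac{\operatorname{Var}E}{\gamma^2}=\Phi(b)+\frac{\beta^2}{\alpha^2}\cdot\frac{2b(1+J^2)+(2b^2+3)J}{64\,b^3(1+bJ)^2}.\tag{26}$$
The last term is nonnegative, and it is $O(\beta^2)$ uniformly for $b\ge b_*$.

The quantity $b+1/J$ is the mean of $y$ under the density proportional to $e^{2by-y^2}$ on $y>0$, so it increases with $b$. Thus $\Phi$ decreases strictly from $\infty$ to $0$. All assertions about the product now follow from (25) and (26).

**The explicit family.** For the barriers, take the resonance (23) and $T=\max(2\tau_*,1/\beta)$. There are no bound states, since $V\ge0$. By (22) we may take $\Lambda_0=4R^3$. Finally,
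$$\beta^3T^2\le\beta+C\exp\!\Big(\lambda\big(4\sqrt{L(L-1)}-6(L-1)\big)\Big)\longrightarrow0$$
for $L\ge2$. ∎

## References

* [BB] J.-M. Bouclet, N. Burq, *Sharp resolvent and time-decay estimates for dispersive equations on asymptotically Euclidean backgrounds*, Duke Math. J. 170 (2021).
* [DZ] S. Dyatlov, M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS, 2019.
* [JK] A. Jensen, T. Kato, *Spectral properties of Schrödinger operators and time-decay of the wave functions*, Duke Math. J. 46 (1979).
* [Ka] T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966).
* [KRSW] J. Kiukas, A. Ruschhaupt, P. O. Schmidt, R. F. Werner, *Exact energy-time uncertainty relation for arrival time by absorption*, arXiv:1109.5087.
* [La] R. Lavine, *Spectral density and sojourn times*, in Atomic Scattering Theory (J. Nuttall, ed.), 1978.
* [LS] A. Larraín-Hubach, J. Shapiro, *Semiclassical estimates for measure potentials on the real line*, arXiv:2303.17722.
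* [Ne] R. G. Newton, *Scattering Theory of Waves and Particles*, McGraw-Hill, 1966.
* [Ra] J. Rauch, *Local decay of scattering solutions to Schrödinger's equation*, Comm. Math. Phys. 61 (1978).
* [RS] I. Rodnianski, W. Schlag, *Time decay for solutions of Schrödinger equations with rough and time-dependent potentials*, Invent. Math. 155 (2004).
* [RT] I. Rodnianski, T. Tao, *Effective limiting absorption principles, and applications*, Comm. Math. Phys. 333 (2015).
* [Sc] W. Schlag, *On pointwise decay of waves*, arXiv:2012.14448.
* [Sk] E. Skibsted, *Truncated Gamow functions, α-decay and the exponential law*, Comm. Math. Phys. 104 (1986).
* [V] N. Vona, *On Time in Quantum Mechanics*, dissertation, LMU München, 2014, arXiv:1403.2496. Chapters 5 and 6 are joint with R. Grummt.
* [Vo] G. Vodev, *Semi-classical resolvent estimates and regions free of resonances*, Math. Nachr. 287 (2014).
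* [Wi] E. P. Wigner, *Lower limit for the energy derivative of the scattering phase shift*, Phys. Rev. 98 (1955).
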